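\documentclass[11pt]{article}
\usepackage[tmargin=1in,bmargin=1in,lmargin=1.4in,rmargin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\titleformat{\section}{\centering\scshape}{\S\thesection.}{0.6em}{}
\titleformat{\subsection}[runin]{\bfseries}{\S\thesubsection.}{0.6em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\mc}[1]{\mathcal{#1}}
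\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}

\title{\large\bfseries INDICES WITHOUT REGULAR MODELS VIA\\ DEFORMATIONS OF VALUATION RINGS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study the problem, left open by Esnault, Levine and Wittenberg, of whether the index of a proper variety over $\qq_p^{\mathrm{nr}}$ divides the Euler characteristic of every coherent sheaf on it. We isolate a property of discrete valuation rings, ``tame approximation,'' which can replace the existence of regular models in this problem. We then prove that this property depends only on the residue field, by deforming valuation rings from one characteristic to the other. As a consequence, the divisibility holds in mixed characteristic, in every dimension and for every $p$, provided that varieties over the residue field admit local uniformization. The latter follows from resolution of singularities in characteristic $p$, of which a formal proof has recently been announced. We keep it as an explicit hypothesis. Nothing is assumed about resolution of singularities in mixed characteristic.
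\end{abstract}

{\small\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Where Things Stand} Let $O$ be a henselian discrete valuation ring with fraction field $K$ of characteristic $0$, uniformizer $\pi$, and algebraically closed residue field $k$ of characteristic $p>0$. The example to keep in mind is $K=\qq_p^{\mathrm{nr}}$. Recall that the \textit{index} $\ind(X)$ of a nonempty proper $K$-scheme $X$ is the greatest common divisor of the degrees of its closed points. These degrees are the Euler characteristics of the simple coherent sheaves on $X$, and one expects that the remaining coherent sheaves contribute nothing new.

\begin{conjecture}\label{ELWConj}
For every proper $K$-scheme $X$ and every coherent sheaf $E$ on $X$, the index $\ind(X)$ divides $\chi(X,E)$.
\end{conjecture}

This question was taken up by Esnault, Levine and Wittenberg, who established the analogous statement in residue characteristic $0$, along with the following.

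\begin{theorem}[\cite{ELW}]\label{ELWThm}
Let $X$ be a smooth proper $K$-variety and $E$ a coherent sheaf on $X$. Then the prime-to-$p$ part of $\ind(X)$ divides $\chi(X,E)$. If $p>\dim(X)+1$, then $\ind(X)$ itself divides $\chi(X,E)$.
\end{theorem}

Their basic argument, which we recall in \S 2.1, needs a regular proper model of $X$ over $O$. Away from $p$, Gabber's alterations are an adequate substitute. At $p$, the theorem of Cossart and Piltant \cite{CP} provides such models when $\dim(X)\leq 2$, and beyond this range the argument calls for resolution of singularities in mixed characteristic. The same difficulty is met in Wittenberg's work \cite{Wit} on the conjectures of Kato and Kuzumaki.

Meanwhile, the situation in equal characteristic has been changing. Perry and Schreieder sketch in \cite{PS} a proof of resolution of singularities when the characteristic is large compared to the dimension, and they report in \cite[Remark 2]{PS} the release of an anonymous Lean project containing a proof in every positive characteristic. We will use only the following weak consequence of resolution.

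\begin{definition}\label{LUDef}
We say that $\mathrm{LU}(k)$ holds if, for every valuation ring $V$ containing $k$, every finite subset of $V$ is contained in a smooth $k$-subalgebra of $V$.
\end{definition}

By the valuative criterion, $\mathrm{LU}(k)$ holds as soon as every integral affine $k$-variety receives a proper birational morphism from a smooth one. A model of $X$ over $O$ is not a variety over any field, so this does not supply the regular models we are missing. Our goal is to show that it is nevertheless enough for Conjecture \ref{ELWConj}.

\subsection{Trading Models for Valuation Rings} In this subsection and the next, $O$ can be any discrete valuation ring with residue field $k$, of either characteristic. For $r$ prime to $p$, we write $O_r=O[x]/(x^r-\pi)$ and $K_r=\Frac(O_r)$.

\begin{definition}\label{TADef}
An $O$-algebra $V$ is \textit{admissible} if it is a valuation ring with fraction field $V[1/\pi]$, and $v(\pi)$ is not divisible by $p$ in its value group. We say that $O$ has \textit{tame approximation} if the following holds: whenever a finite type $O$-algebra $A$ maps to an admissible $O$-algebra, there is for each $n\geq 1$ an $O$-algebra map $A\to O_r/\pi^n$ for some $r$ prime to $p$.
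\end{definition}

The rings $O_r$ are admissible, and the definition asks that they approximate all of the others. A general admissible ring may have any rank, and its value group may be dense. We will see in \S 2 that an Euler characteristic prime to $p$ always gives rise to an admissible ring, which leads to the following.

\begin{theorem}[Theorem \ref{IndexThm}]\label{IndexThmI}
If $O$ is henselian of mixed characteristic and has tame approximation, then Conjecture \ref{ELWConj} holds for $K$.
\end{theorem}

\subsection{Changing the Characteristic} The heart of the paper is the next theorem, which is unconditional.

\begin{theorem}[Theorem \ref{Transfer}]\label{TransferI}
Let $O$ and $O'$ be discrete valuation rings, with chosen uniformizers, having the same algebraically closed residue field of characteristic $p$. Then $O$ has tame approximation if and only if $O'$ does.
\end{theorem}

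The idea is as follows. Once we adjoin enough monomials to the base, the condition $p\nmid v(\pi)$ makes the cotangent complex of an admissible ring $V$ flat modulo $\pi$. We use this flatness twice. First, it lets us deform $V/\pi$ to an admissible ring over $O'$, where we can find approximate points. Second, it lets us lift those points from $V/\pi$ to $V/\pi^n$. Neither step is carried out on a finite type subring of $V$, which may be badly singular.

\begin{remark}\label{Credit1}
Comparing the two characteristics through a common truncation goes back to Krasner and Deligne \cite{Del}, and the use of the cotangent complex for this purpose is modeled on Scholze's proof of the tilting equivalence \cite{Sch}. In that setting the cotangent complex vanishes. Here it is only flat, and the obstructions are removed by countability and by saturation instead. Over a perfectoid base, the flatness is a theorem of Bouis \cite{Bou}, building on Gabber and Ramero \cite{GR}, and Proposition \ref{Flat} is proved by reducing to that situation. The use of ultraproducts in approximation problems follows \cite{BDLD}.
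\end{remark}

\subsection{Divisibility of Euler Characteristics} Putting these results together, we arrive at our main application.

\begin{theorem}\label{Main}
Let $k$ be an algebraically closed field of characteristic $p$ for which $\mathrm{LU}(k)$ holds. Then Conjecture \ref{ELWConj} holds for every henselian discretely valued field of characteristic $0$ with residue field $k$.
\end{theorem}
\begin{proof}
The ring $k[t]_{(t)}$ has tame approximation by Proposition \ref{EqualChar}. Now apply Theorems \ref{TransferI} and \ref{IndexThmI}.
\end{proof}

In \S 4.2 we spell out what this gives for hypersurfaces and for cobordism classes.

\begin{remark}\label{Plain}
Theorem \ref{Main} is conditional. We do not prove $\mathrm{LU}(k)$, and we have not examined the formal proof mentioned above. Granting resolution of singularities in characteristic $p$, the theorem settles Conjecture \ref{ELWConj} in full. Without it, what we prove is that the conjecture follows from tame approximation for the single ring $k[t]_{(t)}$.
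\end{remark}

\begin{remark}\label{Credit2}
That resolution of singularities yields approximation theorems for valuation rings was shown by Denef and Schoutens \cite{DS}. The closest earlier result of this kind known to us is the existential Ax--Kochen--Ershov principle of Kartas \cite{Kar} for tamely ramified fields. In mixed characteristic, it assumes a form of resolution for schemes of mixed characteristic, which is the assumption that Theorem \ref{TransferI} allows us to avoid.
\end{remark}

\subsection{Conventions and Notation} The field $k$ is always algebraically closed of characteristic $p>0$, and $r$ always denotes a positive integer prime to $p$. Valuations are written additively, and $\Gamma_V$ is the value group of a valuation ring $V$. We will often use that a module over a valuation ring is flat exactly when it is torsion-free, so that every module has flat dimension at most $1$. We write $\LL_{S/R}$ for the cotangent complex, and we index complexes homologically.

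\section{Euler Characteristics and Valuations}

In this section, $O$ is a discrete valuation ring with uniformizer $\pi$, fraction field $K$ and residue field $k$. We explain how to extract an admissible ring from an Euler characteristic.

\subsection{The classical argument} We begin with two lemmas, which are the ingredients of the argument in \cite{ELW} (see also \cite{Kol} and \cite{Wit}).

\begin{lemma}\label{Devissage}
Let $X$ be a proper $K$-scheme. For each integral closed subscheme $Z\subseteq X$, choose a proper birational morphism $Z'\to Z$ with $Z'$ integral. Then for every coherent sheaf $E$ on $X$, the number $\chi(X,E)$ is a $\zz$-linear combination of the numbers $\chi(Z',\mc{O}_{Z'})$.
\end{lemma}
\begin{proof}
The Grothendieck group of coherent sheaves on $X$ is generated by the classes $[\mc{O}_Z]$. The pushforward of $[\mc{O}_{Z'}]$ differs from $[\mc{O}_Z]$ by classes supported in dimension less than $\dim(Z)$. By induction on the dimension, these pushforwards also generate.
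\end{proof}

\begin{lemma}\label{MultipleFiber}
Let $\mc{Z}$ be a proper flat $O$-scheme whose special fiber is $mD$ for an effective Cartier divisor $D$. Then $\chi(\mc{Z}_K,\mc{O})=m\cdot\chi(D,\mc{O}_D)$.
\end{lemma}
\begin{proof}
By flatness, and by filtering $\mc{O}_{mD}$ by the powers of the ideal of $D$, we have
$$\chi(\mc{Z}_K,\mc{O})=\chi(mD,\mc{O}_{mD})=\sum_{i=0}^{m-1}\chi(D,\mc{O}_D(-iD)).$$
The function $i\mapsto\chi(D,\mc{O}_D(-iD))$ is a polynomial by Snapper's theorem \cite[Chapter I]{Kle}. It is periodic because $\mc{O}(mD)$ is trivial, and so it is constant.
\end{proof}

If $\mc{Z}$ is regular, one may take for $m$ the greatest common divisor of the multiplicities in the special fiber, and for $O$ henselian this $m$ is the index. If $\mc{Z}$ is merely normal, $D$ still makes sense as a Weil divisor, but it need not be Cartier.

\subsection{A valuative variant} Whether $D$ can be made Cartier by blowing up is a question about valuations. This gives a statement that needs no resolution.

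\begin{proposition}\label{Valuation}
Let $X$ be a proper $K$-scheme carrying a coherent sheaf $E$ with $p\nmid\chi(X,E)$. Then $X(V[1/\pi])\neq\emptyset$ for some admissible $O$-algebra $V$.
\end{proposition}
\begin{proof}
Let $Z\subseteq X$ be an integral closed subscheme, and suppose that $v(\pi)\in p\Gamma_V$ for every valuation ring $V$ of $K(Z)$ containing $O$. We claim that there is a proper birational $Z'\to Z$, with $Z'$ integral, such that $p\mid\chi(Z',\mc{O}_{Z'})$.

The space of these valuation rings is quasi-compact \cite[Chapter VI, \S 17]{ZS}. By our assumption it is covered by the open sets $\{V:\pi/g^p\in V^{\times}\}$ for $g\in K(Z)^{\times}$, so finitely many elements $g_1,\dots,g_s$ suffice. By Chow's lemma, we may choose an integral $Z_1\subseteq\pp^N_K$ which is projective and birational over $Z$. Let $\mc{Z}$ be the closure, in the product of $\pp^N_O$ with finitely many copies of $\pp^1_O$, of the graph of the rational functions $g_i$, $g_i/g_j$ and $\pi/g_i^p$ on $Z_1$. Then $\mc{Z}$ is integral, proper and flat over $O$. At each point $z\in\mc{Z}$, every one of these functions or its inverse lies in $\mc{O}_{\mc{Z},z}$.

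The ring $\mc{O}_{\mc{Z},z}$ is dominated by some $V$, so some $\pi/g_i^p$ is a unit at $z$. For any such $i$, the function $g_i^p$ is regular at $z$, and hence so is $g_i$. If $j$ is a second such index, then $(g_i/g_j)^p$ is a unit at $z$, and hence so is $g_i/g_j$. Thus the $g_i$ are local equations for an effective Cartier divisor $D$ such that $pD$ is the special fiber. Lemma \ref{MultipleFiber} gives the claim, with $Z'=\mc{Z}_K$.

By Lemma \ref{Devissage}, our assumption must fail for some $Z$. So there is a valuation ring $V_1\supseteq O$ of $K(Z)$ with $v(\pi)\notin p\Gamma_{V_1}$, and in particular $v(\pi)>0$. The ideal $\mf{p}=\bigcap_n\pi^nV_1$ is prime, and $(V_1)_{\mf{p}}=V_1[1/\pi]$. The quotient $V=V_1/\mf{p}$ is a valuation ring with fraction field $V[1/\pi]$. Its value group is a subgroup of $\Gamma_{V_1}$ containing $v(\pi)$, so $V$ is admissible. Finally, as $X$ is proper, the generic point of $Z$ extends to a $V_1[1/\pi]$-point of $X$, which we reduce modulo $\mf{p}$.
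\end{proof}

\subsection{Higher powers of $p$} Proposition \ref{Valuation} only sees Euler characteristics modulo $p$. In characteristic $0$, symmetric powers recover the rest.

\begin{lemma}\label{SymPower}
Suppose that $K$ has characteristic $0$, and let $Y$ be a projective $K$-variety with $c=\chi(Y,\mc{O}_Y)\neq 0$. If $q$ is the largest power of $p$ dividing $c$, then $\chi(\Sym^qY,\mc{O})$ is prime to $p$.
\end{lemma}
\begin{proof}
In characteristic $0$, the cohomology $H^*(\Sym^mY,\mc{O})$ is the $m$th graded symmetric power of $H^*(Y,\mc{O}_Y)$. As in \cite{Mac}, this gives
$$\sum_{m\geq 0}\chi(\Sym^mY,\mc{O})\,T^m=(1-T)^{-c}\equiv(1-T^q)^{-c/q}\pmod p.$$
The coefficient of $T^q$ on the right is $c/q$.
\end{proof}

\section{Tame Approximation}

We first treat the case of equal characteristic, which is the only place where $\mathrm{LU}(k)$ is used. The remainder of the section is devoted to Theorem \ref{TransferI}.

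\subsection{The case $O=k[t]_{(t)}$} Here the argument is short, and the divisor of $t$ does not need to have normal crossings.

\begin{proposition}\label{EqualChar}
If $\mathrm{LU}(k)$ holds, then $O=k[t]_{(t)}$, with the uniformizer $t$, has tame approximation.
\end{proposition}
\begin{proof}
Let $V$ be admissible. Replacing $A$ by its image, we may assume that $A=O[a_1,\dots,a_m]\subseteq V$. Choose a smooth $k$-subalgebra $S\subseteq V$ containing $t$ and the $a_i$, and let $\mf{p}\subseteq S$ be the center of $V$. The ring $S_{\mf{p}}$ is factorial, so $t=u\prod_if_i^{e_i}$ with $u$ a unit and the $f_i$ pairwise non-associate primes. Since $v(t)=\sum_ie_iv(f_i)$ is not divisible by $p$, some $e_i$ is prime to $p$. Thus $t$ vanishes to some order $r$ prime to $p$ along a prime divisor of $\Spec(S)$.

At a general closed point of this divisor, the completed local ring of $S$ has the form $k[[z_1,\dots,z_d]]$, with $t$ a unit multiple of $z_1^r$. The unit has an $r$th root, so we may arrange that $t=z_1^r$. Sending $z_1$ to $x$ and the other $z_j$ to $0$ gives a map $S\to k[[x]]$ with $t\mapsto x^r$. It extends to the localization $S\otimes_{k[t]}O$, which contains $A$. We conclude since $k[[x]]/t^n=O_r/t^n$.
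\end{proof}

\subsection{Adjoining monomials} From now on, we fix discrete valuation rings $O$ and $O'$ with residue field $k$ and uniformizers $\pi$ and $\pi'$. We also fix a finite type $O$-algebra $A$ with a map to an admissible $O$-algebra. We begin by replacing the latter with a more convenient one.

Let $F_1$ be the valued field generated over $K$ by the image of $A$, and let $\Gamma$ be its value group. Since $F_1/K$ is finitely generated, $\Gamma$ has finite rational rank, and so it is countable. Moreover $v(\pi)\notin p\Gamma$, and the multiples of $v(\pi)$ are cofinal in $\Gamma$. We adjoin one variable for each element of $\Gamma$, and we give $F=F_1(y_{\gamma}:\gamma\in\Gamma)$ the Gauss valuation
\begin{equation}\label{Gauss}
v\Big(\sum_{\alpha}a_{\alpha}y^{\alpha}\Big)=\min_{\alpha}\Big(v(a_{\alpha})+\sum_{\gamma}\alpha_{\gamma}\gamma\Big).
\end{equation}
Its valuation ring $V$ has value group $\Gamma$. Thus $V$ is admissible, and it receives a map from $A$. We put $R=V/\pi$.

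Let $\Lambda\subseteq F^{\times}$ be the free abelian group generated by $\pi$ and the $y_{\gamma}$, and let $M=\Lambda\cap V$. The point of the construction is that $v:\Lambda\to\Gamma$ is surjective. Each coset of $\pi^{\zz}$ in $\Lambda$ meets $M$ in a set of the form $\{\lambda\pi^n:n\geq0\}$, so the monoid ring $\zz[M]$ is free over its polynomial subring $\zz[\pi]$. We define
$$B=\zz[M]\otimes_{\zz[\pi]}O,\qquad B'=\zz[M]\otimes_{\zz[\pi]}O',$$
where in the second case the monomial $\pi$ is sent to $\pi'$. These rings are free over $O$ and $O'$ respectively, and they have the same reduction
$$\ol{B}:=B/\pi=k[M]/(\pi)=B'/\pi'.$$

\begin{lemma}\label{Chart}
Let $F_0=K(y_{\gamma}:\gamma\in\Gamma)$ and $V_0=V\cap F_0$. Then $V_0$ is a localization of $B$. In particular, $V$ is flat over $B$, and $\LL_{V/B}\simeq\LL_{V/V_0}$.
\end{lemma}
\begin{proof}
The ring $B$ embeds in $V_0$, since distinct monomials in the $y_{\gamma}$ are linearly independent over $K$. By (\ref{Gauss}), every nonzero Laurent polynomial over $K$ has the form $\lambda b$ with $\lambda\in\Lambda$ and with $b\in B$ of valuation $0$. So every nonzero element of $V_0$ has the form $\lambda b/b_1$, with $\lambda\in M$ and with $b,b_1\in B$ of valuation $0$.
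\end{proof}

\subsection{The cotangent complex} We need two results of Gabber and Ramero.

\begin{theorem}[\cite{GR}, \S 6.5]\label{GRThm}\leavevmode
\begin{enumerate}
\item For any extension of valuation rings $V_1\subseteq V_2$, we have $H_i(\LL_{V_2/V_1})=0$ for $i>1$, and $H_1(\LL_{V_2/V_1})$ is torsion-free.
\item If $S_1\to S_2$ is a flat map of $\mathbb{F}_p$-algebras whose relative Frobenius is an isomorphism, then $\LL_{S_2/S_1}\simeq0$.
\end{enumerate}
\end{theorem}

Note that the first statement implies that $\LL_{V_2/V_1}$ has Tor-amplitude in $[0,1]$. The following proposition is where the condition $p\nmid v(\pi)$ does its work.

\begin{proposition}\label{Flat}
The complex $L=\LL_{R/\ol{B}}\simeq\LL_{V/B}\otimes^{L}_VR$ is a flat $R$-module concentrated in degree $0$.
\end{proposition}
\begin{proof}
The two descriptions of $L$ agree by Lemma \ref{Chart} and flat base change. Our plan is to compute $L$ after extracting all $p$-power roots of the monomials.

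Choose compatible $p$-power roots of $\pi$ and of the $y_{\gamma}$ in an algebraic closure of $F$. They generate a group $\Lambda_{\infty}\simeq\Lambda\otimes\zz[1/p]$. Extend $v$ to $F_1(\pi^{1/p^{\infty}})$, then to $F(\Lambda_{\infty})$ by the formula (\ref{Gauss}), and then to the algebraic closure. Let $\ol{V}$ be the resulting valuation ring, and set
$$P=\ol{V}\cap F_0(\Lambda_{\infty}),\qquad V_{\infty}=\ol{V}\cap F(\Lambda_{\infty}).$$

We first claim that $V_{\infty}=V\otimes_{V_0}P$. Let $q$ be a power of $p$. Since $v(\pi)\notin p\Gamma$, the values of the elements $\pi^{i/q}$ for $0\leq i<q$ lie in distinct cosets of $\Gamma$. Combining this with (\ref{Gauss}), we find that if $\mu$ runs over representatives for $\Lambda_{\infty}/\Lambda$, then
\begin{equation}\label{Orth}
v\Big(\sum_{\mu}a_{\mu}\mu\Big)=\min_{\mu}v(a_{\mu}\mu)
\end{equation}
for Laurent polynomials $a_{\mu}$ over $F_1$, almost all zero. Clearing denominators, (\ref{Orth}) holds for all $a_{\mu}\in F$. Therefore
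$$P=\bigoplus_{\mu}\{a\in F_0:v(a\mu)\geq0\}\,\mu,\qquad V_{\infty}=\bigoplus_{\mu}\{a\in F:v(a\mu)\geq0\}\,\mu.$$
The fields $F_0$ and $F$ have the same value group, so each summand of $P$ generates the corresponding summand of $V_{\infty}$ over $V$. As $V$ is flat over $V_0$, the claim follows. By base change, we obtain
\begin{equation}\label{BaseChange}
\LL_{V_{\infty}/P}\simeq\LL_{V/B}\otimes^L_VV_{\infty}.
\end{equation}

Next, note that $p\in\pi O$. The argument of Lemma \ref{Chart} shows that $P$ is a localization of the $O$-algebra generated by $M_{\infty}=\Lambda_{\infty}\cap\ol{V}$. Hence $P/\pi$ is a localization of a quotient of the perfect ring $k[M_{\infty}]$, and its Frobenius is surjective. Since $P$ is a valuation ring, Frobenius induces an isomorphism $P/\pi^{1/p}\to P/\pi$. The same holds for $\ol{V}$. It follows that the flat map $P/\pi\to\ol{V}/\pi$ has bijective relative Frobenius, and Theorem \ref{GRThm}(2) gives $\LL_{\ol{V}/P}\otimes^L_{\ol{V}}\ol{V}/\pi\simeq0$.

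Together with (\ref{BaseChange}), the transitivity triangle for $P\to V_{\infty}\to\ol{V}$ now yields
$$L\otimes^L_R\ol{V}/\pi\simeq\big(\LL_{\ol{V}/V_{\infty}}\otimes^L_{\ol{V}}\ol{V}/\pi\big)[-1].$$
The right side has Tor-amplitude in $[-1,0]$ by Theorem \ref{GRThm}(1), while the left side is connective. So both are flat modules in degree $0$. Since $R\to\ol{V}/\pi$ is faithfully flat, the same is true of $L$.
\end{proof}

Flatness alone does not force the obstruction groups to vanish. We will also need that $L$ is not too large.

\begin{corollary}\label{Telescope}
The module $L$ is the colimit of a sequence $L_1\to L_2\to\cdots$ of finite free $R$-modules. Consequently:
\begin{enumerate}
\item $\Ext^2_R(L,N)=0$ for every $R$-module $N$;
\item $\Ext^1_R(L,N)=0$ for every $R$-algebra $N$ whose underlying ring is an ultraproduct with respect to a countably incomplete ultrafilter.
\end{enumerate}
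\end{corollary}
\begin{proof}
Choose a countably generated $K$-subalgebra $C\subseteq F$ which contains $\Lambda$ and has fraction field $F$. Every nonzero element of $C$ is an element of $\Lambda$ times an element of $C$ of valuation $0$, so $V$ is a localization of $C\cap V$. Now $C$ is a countable union of finitely generated $O$-modules and $O$ is noetherian, so $C\cap V$ is a countable increasing union of finitely presented $O$-algebras. Hence $\Omega_{V/O}$ is a countably presented $V$-module. So is its quotient $\Omega_{V/B}$ by the countably many elements $d\lambda$ with $\lambda\in M$.

Thus $L=\Omega_{V/B}\otimes_VR$ is flat and countably presented, and Lazard's theorem \cite[Chapitre I]{Laz} gives the sequence $(L_j,\alpha_j)$. Its telescope
$$0\to\bigoplus_jL_j\to\bigoplus_jL_j\to L\to0$$
is a free resolution, which proves (1). For (2), we must solve equations $x_j-x_{j+1}\circ\alpha_j=b_j$, where $b_j\in\Hom_R(L_j,N)$ is given for each $j$. After choosing bases, this is a countable system of linear equations over the ring $N$. Every finite part of it can be solved by descending induction on $j$. Ultraproducts as in the statement are $\aleph_1$-saturated \cite[Theorem 6.1.1]{CK}, so the whole system has a solution.
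\end{proof}

\subsection{Deforming the valuation ring} We can now move $V$ from $O$ to $O'$.

\begin{proposition}\label{Deform}
There is a $B'$-algebra $W$, admissible over $O'$, together with an isomorphism of $\ol{B}$-algebras $W/\pi'\simeq R$.
\end{proposition}
\begin{proof}
The ring $W_1=R$ is flat over $\ol{B}$. Suppose that we have lifted it to a flat $B'/\pi'^n$-algebra $W_n$. The ideal $\pi'^nB'/\pi'^{n+1}B'$ is free of rank one over $\ol{B}$, so the obstruction to a flat lift over $B'/\pi'^{n+1}$ lies in $\Ext^2_R(L,R)$ by \cite[III.2.1]{Ill}. This group vanishes by Corollary \ref{Telescope}(1).

Let $W=\varprojlim W_n$. It is $\pi'$-adically complete and separated, with $W/\pi'^n=W_n$, and it is local because $R$ is. By flatness, the kernel of $\pi'$ on $W_{n+1}$ is $\pi'^nW_{n+1}$, so $\pi'$ is a nonzerodivisor in $W$. For $\lambda\in M$, write $\lambda'$ for its image in $W$. Since $\pi^n/\lambda\in M$ for $n\gg0$, the element $\lambda'$ divides a power of $\pi'$, and it is also a nonzerodivisor. Reducing to $R$, we see that $\lambda'$ is a unit exactly when $v(\lambda)=0$.

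Now let $w\in W$ be nonzero, and write $w=\pi'^nw_1$ with $w_1\notin\pi'W$. The image of $w_1$ in $R$ is a unit multiple of some $\lambda\in M$ with $v(\lambda)<v(\pi)$. So there are $u\in W^{\times}$ and $w_2\in W$ with
$$w_1=u\lambda'+\pi'w_2=\lambda'\big(u+(\pi/\lambda)'w_2\big),$$
and the last factor is a unit. Thus every nonzero element of $W$ is a unit multiple of $\lambda'$ for some $\lambda\in M$. It follows that $W$ is a valuation ring with fraction field $W[1/\pi']$. Moreover, $\Lambda\to\Gamma_W$ is surjective and has the same kernel as $\Lambda\to\Gamma$. Hence $\Gamma_W\simeq\Gamma$, with $v(\pi')$ corresponding to $v(\pi)$, and $W$ is admissible.
\end{proof}

\subsection{Bringing the points back} To return from $O'$ to $O$, we use the identifications
\begin{equation}\label{CloseRings}
O_r/\pi=k[x]/(x^r)=O'_r/\pi'
\end{equation}
and
\begin{equation}\label{CloseGroups}
K_r^{\times}/(1+\pi O_r)=x^{\zz}\times\big(k[x]/(x^r)\big)^{\times}=(K'_r)^{\times}/(1+\pi'O'_r).
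\end{equation}
We say that $a\in K_r^{\times}$ and $a'\in(K'_r)^{\times}$ \textit{match} if their classes agree under (\ref{CloseGroups}). For example, $\pi$ matches $\pi'$. If $a$ matches $a'$ and $a'$ is integral, then so is $a$, and the two have the same image under (\ref{CloseRings}). This notion and its properties pass to ultraproducts.

\begin{theorem}\label{Transfer}
If $O'$ has tame approximation, then so does $O$.
\end{theorem}
\begin{proof}
Let $A\to V$ be as in \S 3.2, and let $W$ be as in Proposition \ref{Deform}. Let $I$ be the directed set of pairs $i=(Z_i,n_i)$, where $Z_i$ is a finite subset of $W$ and $n_i\geq1$. By hypothesis, for each $i\in I$ there is an $O'$-algebra map
$$O'[Z_i]\to O'_{r_i}/\pi'^{n_i}$$
with $r_i$ prime to $p$. Choose an ultrafilter $\mc{U}$ on $I$ containing all of the sets $\{j:j\geq i\}$. It is countably incomplete, since the sets $\{i:n_i\geq n\}$ have empty intersection. Consider the valuation rings
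$$D=\prod_{\mc{U}}O_{r_i},\qquad D'=\prod_{\mc{U}}O'_{r_i},$$
and the prime ideal $\mf{q}=\bigcap_n\pi'^nD'$. The maps above assemble into an $O'$-algebra map $\varphi:W\to D'/\mf{q}$. Reducing modulo $\pi'$ and using (\ref{CloseRings}), we obtain a map of $k$-algebras
$$\varphi_1:R\to D/\pi.$$

We next make $D$ into a $B$-algebra in such a way that $\varphi_1$ is $B$-linear. The ring $D'[1/\pi']$ is local, with maximal ideal $\mf{q}$ and residue field $(D'/\mf{q})[1/\pi']$. The composite
$$\Lambda\to W[1/\pi']^{\times}\to(D'/\mf{q})[1/\pi']^{\times}$$
therefore lifts to a homomorphism $\psi':\Lambda\to D'[1/\pi']^{\times}$ with $\psi'(\pi)=\pi'$, as $\Lambda$ is free and $\pi$ belongs to a basis. For $\lambda\in M$, the element $\psi'(\lambda)$ is congruent to $\varphi(\lambda')$ modulo $\mf{q}\subseteq D'$. So it lies in $D'$, and it reduces to $\varphi_1(\lambda)$.

Define $\psi:\Lambda\to\Frac(D)^{\times}$ by setting $\psi(\pi)=\pi$ and choosing $\psi(y_{\gamma})$ to match $\psi'(y_{\gamma})$. Then $\psi(\lambda)$ matches $\psi'(\lambda)$ for every $\lambda\in\Lambda$. In particular, for $\lambda\in M$, the element $\psi(\lambda)$ lies in $D$ and reduces to $\varphi_1(\lambda)$. This gives the desired $O$-algebra map $B\to D$.

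Suppose now that we have lifted $V\to R\to D/\pi$ to a $B$-algebra map $\varphi_n:V\to D/\pi^n$. By \cite[III.2.2]{Ill}, the obstruction to lifting $\varphi_n$ to $D/\pi^{n+1}$ lies in
$$\Ext^1_V(\LL_{V/B},\pi^nD/\pi^{n+1}D)\simeq\Ext^1_R(L,D/\pi),$$
which vanishes by Corollary \ref{Telescope}(2). So for every $n$ we get an $O$-algebra map
$$A\to V\to D/\pi^n=\prod_{\mc{U}}O_{r_i}/\pi^n.$$
As $A$ is finitely presented over $O$, \L o\'s's theorem provides an $O$-algebra map $A\to O_{r_i}/\pi^n$ for some $i$, as required.
\end{proof}

Since the roles of $O$ and $O'$ may be exchanged, this proves Theorem \ref{TransferI}.

\begin{remark}
Taking $O'=O$, we see in particular that tame approximation does not depend on the choice of uniformizer.
\end{remark}

\section{The Index}

In this section, $O$ is henselian and $K$ has characteristic $0$.

\subsection{From approximate points to zero-cycles} The integer $r$ in Definition \ref{TADef} is allowed to depend on $n$. This is harmless, because the precision required by Newton's lemma does not depend on $r$.

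\begin{proposition}\label{Points}
Suppose that $O$ has tame approximation, and let $X$ be a finite type $K$-scheme such that $X(V[1/\pi])\neq\emptyset$ for some admissible $V$. Then $X(K_r)\neq\emptyset$ for some $r$ prime to $p$.
\end{proposition}
\begin{proof}
The given point is the generic point of an integral closed subscheme of $X$, which is generically smooth as $K$ has characteristic $0$. So it factors through a locally closed subscheme
$$U=\Spec K[z_1,\dots,z_N]/(f_1,\dots,f_c)$$
on which $\delta=\det(\partial f_i/\partial z_j)_{i,j\leq c}$ is invertible. After scaling the $z_j$ and the $f_i$ by powers of $\pi$, we may assume that the point has coordinates in $V$ and that the $f_i$ have coefficients in $O$. The value of $\delta$ at the point is nonzero, so it divides $\pi^h$ in $V$ for some $h$. Hence the algebra
$$A=O[z_1,\dots,z_N,w]/(f_1,\dots,f_c,\ w\delta-\pi^h)$$
maps to $V$, and therefore to $O_r/\pi^{2h+1}$ for some $r$. We obtain $a\in O_r^N$ such that $\delta(a)$ divides $\pi^h$ and $\pi^{2h+1}$ divides each $f_i(a)$. In particular $f_i(a)\in\delta(a)^2\pi O_r$. By Newton's lemma for the henselian ring $O_r$, the $f_i$ have a common zero in $O_r^N$, and this is a $K_r$-point of $U$.
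\end{proof}

We now have everything needed for Theorem \ref{IndexThmI}.

\begin{theorem}\label{IndexThm}
Suppose that $O$ has tame approximation. Then $\ind(X)$ divides $\chi(X,E)$ for every proper $K$-scheme $X$ and every coherent sheaf $E$ on $X$.
\end{theorem}
\begin{proof}
If a proper $K$-scheme $Y$ maps to $X$, then $\ind(X)$ divides $\ind(Y)$. By Lemma \ref{Devissage}, Chow's lemma, and resolution of singularities in characteristic $0$, it therefore suffices to show that $\ind(Y)$ divides $c=\chi(Y,\mc{O}_Y)$ when $Y$ is smooth, projective and integral. We may assume that $c\neq0$. The prime-to-$p$ part of $\ind(Y)$ divides $c$ by Theorem \ref{ELWThm}.

Let $q$ be the largest power of $p$ dividing $c$. By Lemma \ref{SymPower} and Proposition \ref{Valuation}, the projective scheme $\Sym^qY$ has a point over the fraction field of an admissible ring. By Proposition \ref{Points}, it has a $K_r$-point for some $r$ prime to $p$. As $K_r$ is perfect, such a point is an effective zero-cycle of degree $q$ on $Y_{K_r}$. Its pushforward to $Y$ has degree $qr$, so the $p$-part of $\ind(Y)$ divides $q$.
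\end{proof}

\subsection{Some consequences} We close with three applications. The deductions are those of \cite{ELW}, and what is new is that there is no restriction on $p$ or on the dimension.

\begin{corollary}\label{Consequences}
Suppose that $\mathrm{LU}(k)$ holds, or more generally that $k[t]_{(t)}$ has tame approximation.
\begin{enumerate}
\item Every proper $K$-scheme $X$ with $\chi(X,\mc{O}_X)=\pm1$ has a zero-cycle of degree $1$.
\item The index of a hypersurface of degree $d$ in $\pp^N_K$ divides $\binom{d}{i}$ for $1\leq i\leq N$.
\item Let $X$ be a smooth projective $K$-variety of dimension $n$, and let $[X]\in\pi_{2n}\mathrm{MU}$ be the class with the same Chern numbers as $X$. Then $[X]$ is divisible by $\ind(X)$.
\end{enumerate}
\end{corollary}
\begin{proof}
By Theorem \ref{Transfer}, the ring $O$ has tame approximation, so Theorem \ref{IndexThm} applies. This gives (1).

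For (2), let $h=1-[\mc{O}(-1)]\in K_0(\pp^N_K)$. Then $h^{N+1}=0$ and $\chi(h^j)=1$ for $0\leq j\leq N$, and the structure sheaf of the hypersurface $X$ has class $1-(1-h)^d$. So for $1\leq i\leq N$, the index divides
$$\chi(X,h^{N-i})=\sum_{j=1}^{i}(-1)^{j-1}\binom{d}{j},$$
and we conclude by taking successive differences.

For (3), the theorem of Hattori and Stong \cite{Hat,Sto} says that a class in $\pi_{2n}\mathrm{MU}\otimes\qq$ is integral exactly when all of its $K$-theory characteristic numbers are integers. For $[X]$, these numbers are the Euler characteristics of the integer polynomials in the exterior powers of the tangent bundle. Each of them is divisible by $\ind(X)$, so $[X]/\ind(X)$ is integral.
\end{proof}

\end{document}
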